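\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{propABC}[thmABC]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fun}{Fun}
\newcommand{\et}{\textup{\'et}}
\newcommand{\awn}{\mathrm{awn}}
\newcommand{\ph}{\varphi}
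\newcommand{\Kb}{\overline{K}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[An elementary proof of \'etale reconstruction]{An elementary proof of \'etale reconstruction over sub-$p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlson and Stix deduced from Mochizuki's Hom-theorem that, over a sub-$p$-adic field, passing to the \'etale topos is fully faithful on schemes of finite type once universal homeomorphisms are inverted. We prove their theorem by Kummer theory, Noether normalization and Lagrange interpolation. The proof works over every field of characteristic zero that has a discrete valuation and whose finite extensions have no nontrivial infinitely divisible units. A short supplement recovers their theorem over a base scheme, under weaker hypotheses.
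\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Grothendieck's letter to Faltings \cite{Gr} predicts that, over a finitely generated field, the \'etale topos determines a scheme of finite type up to universal homeomorphism. For normal schemes in characteristic zero this is a theorem of Voevodsky \cite{Vo}. Carlson, Haine and Wolf \cite{CHW} extended his method to all schemes of finite type over infinite finitely generated fields. Berens \cite{Be} treated positive characteristic independently, and also notes that reconstruction in characteristic zero is not confined to finitely generated fields. Carlson and Stix \cite{CS} took a different route to reach all \emph{sub-$p$-adic} fields, the fields that embed into a finitely generated extension of $\bQ_p$. We give an elementary proof of their theorem.

A geometric morphism is \textbf{pinned} if the underlying continuous map preserves closed points. As in \cite{CS}, coherent topoi over $\Spec(K)_{\et}$ with pinned morphisms form the $(2,1)$-category $\mathbf{RTop}^{\mathrm{pin}}_K$, and $\mathrm{UH}$ is the class of universal homeomorphisms in the category $\mathbf{Sch}^{\mathrm{ft}}_K$ of $K$-schemes of finite type.

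\begin{thmABC}[{\cite[Theorem A]{CS}}]\label{thm:A}
For every sub-$p$-adic field $K$, the functor
\[
(-)_{\et}\colon \mathbf{Sch}^{\mathrm{ft}}_K[\mathrm{UH}^{-1}]\longrightarrow \mathbf{RTop}^{\mathrm{pin}}_K
\]
is fully faithful.
\end{thmABC}

We use only two properties of $K$. Call a field $K$ of characteristic zero \textbf{suitable} if
\begin{enumerate}
\item[(V)] $K$ has a nontrivial discrete valuation, and
\item[(K)] $\bigcap_{n\geq 1}(L^\times)^n=\{1\}$ for every finite extension $L/K$.
\end{enumerate}
Condition (K) says that $K$ is torally Kummer-faithful in the sense of \cite[Definition 1.5]{Mo15}. Finite extensions of suitable fields are suitable, and so are sub-$p$-adic fields (Lemma~\ref{lem:subpadic}). Seminormalization reduces Theorem~\ref{thm:A} to the following statement.

\begin{thmABC}[see Theorem~\ref{thm:field}]\label{thm:B}
Let $X$ and $Y$ be of finite type over a suitable field $K$, with $X$ seminormal. Then
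\[
\Hom_K(X,Y)\longrightarrow \Hom_K^{\mathrm{pin}}(X_{\et},Y_{\et})
\]
is an equivalence of groupoids.
\end{thmABC}

The proof in \cite{CS} has three parts. The source is made smooth by a reduction from \cite{CHW}, which uses $h$-descent and alterations. A nonconstant pinned morphism to $\mathbb{P}^1\smallsetminus\{0,1,\infty\}$ is then shown to be open on fundamental groups, by means of generalized Jacobians and a Bertini theorem. Finally the morphism of schemes is supplied by Mochizuki's Hom-theorem \cite[Theorem A]{Mo99}, which rests on $p$-adic Hodge theory. Our proof uses none of the three.

We return instead to Voevodsky's idea of pulling back Kummer torsors. In its general form \cite[Theorem 0.2]{CHW}, that method requires that Picard groups of regular $K$-varieties have no nonzero infinitely divisible torsion elements. This fails over $\bQ_p$. Indeed, let $E/\bQ_p$ be an elliptic curve and let $e$ topologically generate a subgroup $\bZ_p\subseteq E(\bQ_p)$. Then $\Pic(E\smallsetminus\{0,e\})=E(\bQ_p)/\bZ e$ contains the divisible torsion group $\bZ_{(p)}/\bZ$.

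The new point is that Voevodsky's argument is needed only on open subsets of affine space, where the Picard group is zero. A pinned morphism $X_{\et}\to\bA^1_{K,\et}$ gives a function $F\colon X(\Kb)\to\Kb$. We apply his argument to the norm of $a-F$ along a Noether normalization, for each $a\in K$. These norms are the values of the characteristic polynomial of $F$, and interpolating in $a$ gives the following.

\begin{propABC}[see Proposition~\ref{prop:charpoly}]\label{prop:C}
If $K$ is suitable and $X$ is integral and affine, there is a monic $P\in\cO(X)[T]$ such that for all $x\in X(\Kb)$
\[
\{F(x)\}\ \subseteq\ \{b\in\Kb : P(x,b)=0\}\ \subseteq\ F\big(X(\Kb)\big).
\]
\end{propABC}

Applied to small open sets, the two inclusions show that the graph of $F$ is closed and finite over $X$. It is therefore universally homeomorphic to $X$, whatever the singularities of $X$ are.

Sections~\ref{sec:topoi}--\ref{sec:field} contain the whole proof of Theorem~\ref{thm:A}, including its topos-theoretic part. Beyond commutative algebra and generalities on topoi, they use the classification of points of an \'etale topos, the Kummer sequence, and standard facts on universal homeomorphisms.

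Section~\ref{sec:base} is a supplement on the relative case. A geometric morphism is \textbf{chivalrous} \cite{CS} if images of constructible sets are constructible, and $X^{\awn}$ is the absolute weak normalization of $X$.

\begin{thmABC}[see Section~\ref{sec:base}]\label{thm:D}
Let $S$ be a noetherian Nagata scheme whose generic points have suitable residue fields. Let $X$ and $Y$ be of finite type over $S$, and assume that all generic points of $X$ lie over generic points of $S$. Then
\[
\Hom_S(X^{\awn},Y)\longrightarrow\Hom_S^{\mathrm{chi}}(X^{\awn}_{\et},Y_{\et})
\]
is an equivalence onto the groupoid of chivalrous morphisms over $S$.
\end{thmABC}

This contains \cite[Theorem D]{CS}, where the generic residue fields are sub-$p$-adic, $S$ is geometrically unibranch, and each irreducible component of $X$ and of $Y$ is universally open over~$S$.

\subsection*{Notation and conventions}
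\'Etale morphisms are of finite type, and an \'etale $X$-scheme is identified with the sheaf it represents. Generic points are those of irreducible components. Finite extensions of $K$ lie in a fixed algebraic closure $\Kb$. Discrete valuations are normalized to have value group $\bZ$.

\section{Preliminaries on \'etale topoi}\label{sec:topoi}

This section reduces reconstruction to a question about maps on points. Its results are variants of statements in \cite{Vo} and \cite[\S\S2--4]{CHW}, and we include the proofs. We fix a noetherian scheme $S$, and all $S$-schemes are of finite type. For Theorem~\ref{thm:A} only $S=\Spec(K)$ is needed.

\subsection{Universal homeomorphisms and geometric points}

\begin{recollection}\label{rec:uh}
Base change along a universal homeomorphism is an equivalence on \'etale schemes \cite[Tag 04DZ]{St}. Among the universal homeomorphisms onto a scheme $X$ there is an initial one, $X^{\awn}\to X$, and $X$ is \textbf{absolutely weakly normal} if this is an isomorphism. Such an $X$ is reduced, and every universal homeomorphism onto it has a section. The property is Zariski local, and over $\bQ$ it means seminormal. The functor $(-)^{\awn}$ is right adjoint to the inclusion of these schemes and inverts universal homeomorphisms. See \cite[Tags 0EUS, 0EUT]{St} or \cite[\S1]{CHW}.

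If $X$ is noetherian and Nagata with generic points of characteristic zero, then $X^{\awn}\to X_{\mathrm{red}}$ is integral and birational, hence finite. In particular, for $K$ of characteristic zero, $\mathbf{Sch}^{\mathrm{ft}}_K[\mathrm{UH}^{-1}]$ is equivalent to the category of seminormal $K$-schemes of finite type.
\end{recollection}

\begin{recollection}\label{rec:dense}
For $s\in S$ let $\bar s$ be the spectrum of an algebraic closure of $k(s)$, and put
\[
X(\Sb)=\coprod_{s\in S}X(\bar s),\qquad X(\bar s)=\Hom_S(\bar s,X).
\]
For $S=\Spec(K)$ this is $X(\Kb)$. By the Nullstellensatz in the fibres, every nonempty locally closed subset of an $S$-scheme contains an $\Sb$-point. This has the usual consequences.
\begin{enumerate}[(a)]
\item Two $S$-morphisms with reduced source that agree on $\Sb$-points are equal.
\item Sections of \'etale sheaves are determined by their germs at $\Sb$-points. A map of sheaves that is bijective on the stalks at these points is an isomorphism.
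\item A finite $S$-morphism that is bijective on $\Sb$-points is a universal homeomorphism, because both it and its diagonal are surjective.
\end{enumerate}
\end{recollection}

\subsection{The map on points}

The subobjects of the final object of $X_{\et}$ are the Zariski opens of $X$. A geometric morphism $\ph\colon X_{\et}\to Y_{\et}$ thus induces a continuous map $|\ph|\colon |X|\to|Y|$, and it restricts to $U_{\et}\to V_{\et}$ for opens with $|\ph|(U)\subseteq V$. A morphism \textbf{over $S$} comes with an isomorphism between the two resulting maps $X_{\et}\to S_{\et}$, and isomorphisms over $S$ must respect this datum. Following \cite{CS}, we call a morphism over $S$ \textbf{fibrewise pinned} if it takes closed points of $X_s$ to closed points of $Y_s$ for all $s\in S$. Over a field this means pinned.

\begin{lemma}\label{lem:points}
Let $\xi\colon \bar s_{\et}\to Y_{\et}$ be a morphism over $S$ whose image is a closed point of $Y_s$. There is a unique pair consisting of a point $y\in Y(\bar s)$ and an isomorphism $\xi\cong y_{\et}$ over $S$.
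\end{lemma}

\begin{proof}
By \cite[VIII, 7.9]{SGA4}, taking stalks identifies the groupoid of points of $Y_{\et}$ with the groupoid of pairs $(z,\Omega)$, where $z\in Y$ and $\Omega$ is a separable closure of $k(z)$. Let $z$ be closed in $Y_s$. The image of $(z,\Omega)$ in $S_{\et}$ is $(s,\Omega_0)$, where $\Omega_0$ is the separable closure of $k(s)$ in $\Omega$. So a structure of morphism $\bar s_{\et}\to Y_{\et}$ over $S$ on this point is a $k(s)$-embedding $\Omega_0\to k(\bar s)$. It extends uniquely to $\Omega$, since $\Omega/\Omega_0$ is purely inseparable. The resulting triples $(z,\Omega,\Omega\to k(\bar s))$ have no nontrivial automorphisms. They are classified by $z$ and the embedding $k(z)\to k(\bar s)$, that is, by $Y(\bar s)$.
\end{proof}

Let $\ph\colon X_{\et}\to Y_{\et}$ be fibrewise pinned and let $x\in X(\Sb)$. The lemma, applied to $\ph\circ x_{\et}$, gives a point $\ph(x)\in Y(\Sb)$ and bijections
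\begin{equation}\label{eq:theta}
\theta_x\colon(\ph^*\cF)_x\xrightarrow{\ \sim\ }\cF_{\ph(x)},
\end{equation}
natural in the sheaf $\cF$. By uniqueness, these data are compatible with composition, and they are the usual ones for a morphism of schemes. They are also Galois equivariant, as one sees by composing with an $S$-automorphism of $\bar s$.

\begin{definition}
We call $\ph$ \textbf{algebraic on points} if some $S$-morphism $f\colon X\to Y$ satisfies $f(x)=\ph(x)$ for all $x\in X(\Sb)$.
\end{definition}

For reduced $X$ such an $f$ is unique by Recollection~\ref{rec:dense}(a), so the property is Zariski local on $X$.

\subsection{From points to topoi}

Let $U\to X$ and $V\to Y$ be \'etale. If $\psi$ is a geometric morphism to $Y_{\et}$, its lifts to the slice $V_{\et}=(Y_{\et})_{/V}$ correspond to global sections of $\psi^*V$ \cite[IV, 5.12]{SGA4}. Hence a section $\sigma\in(\ph^*V)(U)$ defines a morphism $\ph_\sigma\colon U_{\et}\to V_{\et}$ above $\ph$. It is fibrewise pinned because $V\to Y$ is quasi-finite. For $u\in U(\Sb)$ above $x$, the lift $\ph_\sigma\circ u_{\et}$ corresponds to the germ $\sigma_u$. Viewing the stalk $V_{\ph(x)}$ as the set of $\Sb$-points of $V$ above $\ph(x)$, we get
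\begin{equation}\label{eq:germ}
\ph_\sigma(u)=\theta_x(\sigma_u).
\end{equation}

\begin{proposition}\label{prop:pointstotopoi}
Let $\ph\colon X_{\et}\to Y_{\et}$ be fibrewise pinned and agree on points with $f\colon X\to Y$. Assume that for all $U,V,\sigma$ as above there is a finite universal homeomorphism $h\colon U'\to U$ such that $\ph_\sigma\circ h_{\et}$ is algebraic on points. Then there is exactly one isomorphism $\ph\cong f_{\et}$ over $S$.
\end{proposition}

\begin{proof}
Given $\sigma$, let $g\colon U'\to V$ agree on points with $\ph_\sigma\circ h_{\et}$. We may take $U'$ reduced. Then $g$ lies above $f$ by Recollection~\ref{rec:dense}(a), so it gives an $X$-morphism $U'\to X\times_YV=f^*V$. As $f^*V$ is \'etale over $X$, this descends along $h$ to a section $\gamma(\sigma)\in(f^*V)(U)$. By \eqref{eq:germ} its germs are
\[
\gamma(\sigma)_u=\theta_x(\sigma_u)\in V_{f(x)}=(f^*V)_x .
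\]
By Recollection~\ref{rec:dense}(b), this formula shows that $\gamma$ is well defined, commutes with restriction in $U$, is natural in $V$, and is an isomorphism $\ph^*V\to f^*V$.

Every sheaf on $Y$ is canonically a colimit of such $V$, so $\gamma$ extends to an isomorphism $\ph^*\cong f^*$ with stalks $\theta_x$. It is an isomorphism over $S$ because the $\theta_x$ are. By Lemma~\ref{lem:points}, any isomorphism over $S$ has the stalks $\theta_x$, and therefore equals $\gamma$.
\end{proof}

\section{Morphisms of \'etale topoi and Kummer theory}\label{sec:kummer}

In this section we prove Proposition~\ref{prop:C}. The field $K$ is suitable, and all schemes are of finite type over $K$.

\subsection{Topological functions}

Let $\Fun(X)$ be the ring of $\Gal_K$-equivariant maps $X(\Kb)\to\Kb$. It is the product of the residue fields at the closed points of $X$, and it contains $\cO(X)$ if $X$ is reduced. For units $F,F'$ of this ring we write $F\equiv_nF'$ if $F/F'$ is an $n$-th power in $\Fun(X)$. This is a pointwise condition: it says that $F(x)/F'(x)\in(L^\times)^n$ for all finite $L/K$ and all $x\in X(L)$.

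\begin{definition}
A function $F\in\Fun(X)$ is \textbf{topological} if it is the map on points of a pinned morphism $\ph\colon X_{\et}\to\bA^1_{K,\et}$ over $K$.
\end{definition}

\begin{remark}\label{rmk:sorites}
Let $F$ be topological and $a\in K$. Composing with morphisms of schemes shows that $a-F$ is topological, as is the pullback of $F$ along any $K$-morphism. The locus $\{F=a\}$ is closed because $|\ph|$ is continuous. For finite $L/K$, slicing over $\Spec(L)$ shows that $F$ is topological on the $L$-scheme $X_L$.
\end{remark}

\begin{lemma}\label{lem:kummer}
Let $F$ be a topological function without zeros on an integral affine scheme $X$, and let $n\geq1$. There is a rational function $u\in K(X)^\times$ with the following property. Every finite set of closed points has an open neighbourhood $W$ with a unit $u_W\in\cO(W)^\times$ such that
\[
F|_W\equiv_n u_W\qquad\text{and}\qquad u_W/u\in (K(X)^\times)^n .
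\]
\end{lemma}

\begin{proof}
The morphism $\ph$ defining $F$ factors through $\mathbb{G}_{m,\et}$. Let $\mathcal{T}$ be the $\mu_n$-torsor of $n$-th roots of the coordinate on $\mathbb{G}_m$. Since $\mu_n$ comes from $\Spec(K)_{\et}$ and $\ph$ is a morphism over $K$, the sheaf $\ph^*\mathcal{T}$ is a $\mu_n$-torsor. Let $c\in\mathrm{H}^1(X,\mu_n)$ be its class. For $x\in X(L)$, the bijection \eqref{eq:theta} identifies $(\ph^*\mathcal{T})_x$ with the set of $n$-th roots of $F(x)$, compatibly with $\mu_n(\Kb)$ and $\Gal_L$. Thus $x^*c$ is the class of $F(x)$ in $\mathrm{H}^1(L,\mu_n)=L^\times/(L^\times)^n$.

A line bundle on an affine scheme is trivial near any finite set of points. So the given set has a neighbourhood $W$ on which $c$ has trivial image in $\Pic(W)$. By the Kummer sequence, $c|_W$ is the class of a unit $u_W$. Take for $u$ a representative of $c$ at the generic point.
\end{proof}

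\subsection{Units on open subsets of affine space}

The next lemma is the valuation argument of Voevodsky \cite[\S3]{Vo}, see also \cite[\S6]{CHW}, in its easiest case. It is the only step that uses (V) and (K).

\begin{lemma}\label{lem:units}
Let $U\subseteq\bA^d_K$ be a nonempty principal open and $H\in\Fun(U)^\times$. Suppose that for each $n\geq1$ there is a unit $u_n\in\cO(U)^\times$ with $H\equiv_nu_n$. Then $H\in\cO(U)^\times$.
\end{lemma}

\begin{proof}
Write $U=D(p_1\cdots p_r)$ with pairwise non-associate irreducible polynomials $p_j$. Then $u_n=c_n\prod_jp_j^{e_{j,n}}$ with $c_n\in K^\times$ and $e_{j,n}\in\bZ$.

Fix $i$. Over some finite extension $L/K$, the hypersurface $p_i=0$ has a smooth rational point at which no other $p_j$ vanishes. Let $\lambda\colon\bA^1_L\to\bA^d_L$ be a line that meets the hypersurface transversally in this point $\lambda(0)$. Then
\[
p_j(\lambda(t))=t^{\delta_{ij}}q_j(t),\qquad q_j\in L[t],\quad q_j(0)\neq0 .
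\]
By (V), the field $L$ has a discrete valuation $v$; let $\varpi$ be a uniformizer. For large $m$ we have $v(q_j(\varpi^m))=v(q_j(0))$ for all $j$. The points $x=\lambda(\varpi^m)$ and $x'=\lambda(\varpi^{m+1})$ then lie in $U(L)$, and $v(p_j(x'))-v(p_j(x))=\delta_{ij}$. Hence the integer $e_i=v(H(x'))-v(H(x))$ satisfies
\[
e_i\equiv v(u_n(x'))-v(u_n(x))=e_{i,n}\pmod n\qquad\text{for every }n.
\]

Now put $H_0=H/\prod_ip_i^{e_i}$, so that $H_0\equiv_nc_n$ for every $n$. Any two points $y,y'\in U(\Kb)$ are rational over a common finite extension of $K$, in which $H_0(y)/H_0(y')$ is an $n$-th power for every $n$. By (K), the function $H_0$ is constant. Its value lies in $K^\times$ by Galois equivariance.
\end{proof}

\subsection{Norms and the characteristic polynomial}

Let $\pi\colon Z\to\bA^d_K$ be the normalization of $\bA^d_K$ in a finite Galois extension of its function field, with group $G$. The morphism $\pi$ is finite and is the quotient by $G$. So $G$ acts transitively on each fibre of $Z(\Kb)\to\bA^d(\Kb)$ \cite[V, \S2, no.~2]{Bo}, and this action commutes with $\Gal_K$. For $U\subseteq\bA^d_K$ open we therefore have a multiplicative map
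\[
N\colon\Fun(\pi^{-1}U)\longrightarrow\Fun(U),\qquad (NF)(\pi(z))=\prod_{g\in G}F(gz).
\]
It preserves the relation $\equiv_n$. On regular functions it is the norm of the field extension, and it takes $\cO(\pi^{-1}U)^\times$ to $\cO(U)^\times$.

\begin{lemma}\label{lem:norm}
Let $U\subseteq\bA^d_K$ be a nonempty principal open, and let $F$ be a topological function without zeros on $\pi^{-1}U$. Then $NF\in\cO(U)^\times$.
\end{lemma}

\begin{proof}
Fix $n$, and let $u$ be as in Lemma~\ref{lem:kummer}. For a closed point $y\in U$, apply that lemma to the finite set $\pi^{-1}(y)$. Since $\pi$ is closed, we may shrink $W$ to the form $\pi^{-1}U_y$ with $U_y$ an open neighbourhood of $y$. The unit $w_y=N(u_W)\in\cO(U_y)^\times$ satisfies $NF\equiv_nw_y$ on $U_y$, and it differs from $N(u)$ by the $n$-th power of a rational function.

The $U_y$ cover $U$, so the divisor of $N(u)$ on $U$ is divisible by $n$. By unique factorization, $N(u)$ differs from some $w\in\cO(U)^\times$ by an $n$-th power. The unit $w_y/w$ on $U_y$ is then the $n$-th power of a rational function, which has trivial divisor on $U_y$ and is therefore a unit. Hence $NF\equiv_nw$ on each $U_y$, and so on $U$. As $n$ was arbitrary, Lemma~\ref{lem:units} applies.
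\end{proof}

We now take symmetric functions over the sheets of a branched covering, as in the classical proof that meromorphic functions on a compact Riemann surface are algebraic.

\begin{proposition}\label{prop:charpoly}
Let $F$ be a topological function on an integral affine scheme $X$. There is a monic $P\in\cO(X)[T]$ such that, for every $x\in X(\Kb)$, we have $P(x,F(x))=0$ and every root of $P(x,T)$ is a value of $F$.
\end{proposition}

\begin{proof}
Choose a Noether normalization $q\colon X\to\bA^d_K$. Let $\pi\colon Z\to\bA^d_K$ be the normalization in a Galois closure of $K(X)/K(\bA^d)$, with group $G$ of order $m$. Then $\pi=q\circ\rho$ for a finite surjection $\rho\colon Z\to X$. The function $F'=F\circ\rho$ is topological. Define a monic polynomial $Q\in\Fun(\bA^d_K)[T]$ by
\[
Q(\pi(z),T)=\prod_{g\in G}\big(T-F'(gz)\big).
\]

We claim that the coefficients of $Q$ are regular near any given $y\in\bA^d(\Kb)$. As $K$ is infinite, there are distinct $a_0,\dots,a_m\in K$ that $F'$ does not attain on the finite fibre above $y$. The closed sets $\pi(\{F'=a_i\})$ miss $y$, so they miss a principal open neighbourhood $U$ of $y$. By Lemma~\ref{lem:norm}, the functions
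\[
Q(-,a_i)=N(a_i-F')
\]
are regular on $U$. By Lagrange interpolation, the coefficients of $Q$ are $K$-linear combinations of these $m+1$ functions. This proves the claim.

Thus $Q\in\cO(\bA^d_K)[T]$, and we put $P=q^*Q$. Every $x\in X(\Kb)$ has the form $\rho(z)$, and the roots of $P(x,T)$ are the values $F(\rho(gz))$ for $g\in G$. One of them is $F(x)$.
\end{proof}

\section{\'Etale reconstruction over sub-\texorpdfstring{$p$}{p}-adic fields}\label{sec:field}

We first treat morphisms to the affine line.

\begin{proposition}\label{prop:regular}
Let $X$ be a seminormal scheme of finite type over a suitable field $K$. Every topological function $F$ on $X$ is regular.
\end{proposition}

\begin{proof}
We may assume that $X$ is affine. Irreducible components carry their reduced structure.

\smallskip
\textit{Step 1: The graph of $F$ is Zariski closed in $X(\Kb)\times\Kb$.} Suppose that $(x,b)$ lies in its closure and $F(x)\neq b$. This step does not use seminormality, so by Remark~\ref{rmk:sorites} we may enlarge $K$ and assume $b\in K$. The point $(x,b)$ lies in the closure of the graph of $F|_{X'}$ for some irreducible component $X'$. Since $\{F=b\}$ is closed, $x$ has an affine open neighbourhood $W\subseteq X'$ on which $F$ omits the value $b$. The polynomial $P$ that Proposition~\ref{prop:charpoly} attaches to $F|_W$ vanishes on the graph of $F|_W$, and hence at $(x,b)$. So $b$ is a value of $F|_W$, a contradiction.

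\smallskip
\textit{Step 2: The graph defines a morphism.} Being closed and Galois stable, the graph is $\Gamma(\Kb)$ for a reduced closed subscheme $\Gamma\subseteq X\times_K\bA^1_K$. Apply Proposition~\ref{prop:charpoly} to each irreducible component of $X$, and lift the resulting polynomials to monic elements of $\cO(X)[T]$. Their product vanishes on $\Gamma$, so $\Gamma\to X$ is finite. It is bijective on $\Kb$-points, hence a universal homeomorphism by Recollection~\ref{rec:dense}(c). As $X$ is seminormal, it has a section by Recollection~\ref{rec:uh}. The composite $X\to\Gamma\to\bA^1_K$ induces $F$.
\end{proof}

Theorem~\ref{thm:B} is a reformulation of the following.

\begin{theorem}\label{thm:field}
Let $X$ and $Y$ be of finite type over a suitable field $K$, with $X$ seminormal. For every pinned $\ph\colon X_{\et}\to Y_{\et}$ over $K$ there is a unique pair consisting of a $K$-morphism $f\colon X\to Y$ and an isomorphism $\ph\cong f_{\et}$ over $K$.
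\end{theorem}

\begin{proof}
We first show that $\ph$ is algebraic on points. This is local on $X$, so we may assume that $Y$ is a closed subscheme of some $\bA^r_K$. The coordinates of $x\mapsto\ph(x)$ are topological functions, hence regular by Proposition~\ref{prop:regular}. They define a morphism $X\to\bA^r_K$, which factors through $Y$ because $X$ is reduced.

For general $Y$ we thus obtain a morphism $f$ that agrees with $\ph$ on points. It is the only candidate, by Recollection~\ref{rec:dense}(a). The first paragraph also applies to each composite $U^{\awn}_{\et}\to U_{\et}\xrightarrow{\ph_\sigma}V_{\et}$. Proposition~\ref{prop:pointstotopoi} now gives a unique isomorphism $\ph\cong f_{\et}$ over $K$.
\end{proof}

It remains to verify a well-known fact; compare \cite[Remark 1.5.4]{Mo15}.

\begin{lemma}\label{lem:subpadic}
Sub-$p$-adic fields are suitable.
\end{lemma}

\begin{proof}
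Let $K\subseteq M$ with $M$ finite over $\bQ_p(t_1,\dots,t_r)$. The $p$-adic Gauss valuation extends, up to scaling, to a discrete valuation of $M$. It is positive on $p$, hence nontrivial on $K$. This gives (V).

A finite extension of $K$ embeds into a finite extension of $M$. So for (K) it suffices to show, for every such $M$, that any $z\in\bigcap_n(M^\times)^n$ equals $1$. All discrete valuations of $M$ vanish on $z$. Thus $z$ is algebraic over $\bQ_p$, since otherwise we could choose $t_1=z$ and extend the $t_1$-adic valuation. So $z$ and its roots in $M$ lie in the algebraic closure $M_0$ of $\bQ_p$ in $M$, which is finite over $\bQ_p$. As $M_0^\times$ is the product of $\bZ$ and a profinite group, $z=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Recollection~\ref{rec:uh}, it suffices to prove that $(-)_{\et}$ is fully faithful on seminormal $K$-schemes of finite type. This follows from Lemma~\ref{lem:subpadic} and Theorem~\ref{thm:field}.
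\end{proof}

\section{\'Etale reconstruction over a base scheme}\label{sec:base}

We deduce Theorem~\ref{thm:D}, and $S$, $X$ and $Y$ are as in its statement. As in \cite{CS}, we spread out a morphism from the generic fibres and descend along the normalization. Kummer torsors take the place of the quasi-sections used there.

\begin{proposition}\label{prop:spread}
Assume that $X$ is normal and that $Y$ is separated over $S$. Then every fibrewise pinned $\ph\colon X_{\et}\to Y_{\et}$ is algebraic on points.
\end{proposition}

\begin{proof}
\textit{Step 1: A unique $S$-morphism $f\colon X\to Y$ agrees with $\ph$ on $X(\bar\eta)$ for all generic points $\eta\in S$.} These points are dense in $X$, which gives uniqueness. Existence is therefore local on $X$. We may assume that $S$, $X$ and $Y$ are affine, that some prime $\ell$ is invertible on $S$, and that $X$ is integral with generic point above $\eta$.

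Up to nilpotents, the fibres over $\eta$ are the limits of the preimages of the affine neighbourhoods of $\eta$. The \'etale topos commutes with such limits \cite[VI, 8.2.3 and VII, 5.6]{SGA4}. So $\ph$ restricts to a pinned morphism $X_{\eta,\et}\to Y_{\eta,\et}$ over $k(\eta)$. By Theorem~\ref{thm:field} it is induced by a morphism $g\colon X_\eta\to Y_\eta$.

We must show that $g^*a\in\cO(X)$ for all $a\in\cO(Y)$. This is again local on $X$. Since $Y=D(a)\cup D(1-a)$, we may assume that $a$ is a unit. Let $n$ be a power of $\ell$. Pulling back the Kummer class of $a$ along $\ph$ gives a class in $\mathrm{H}^1(X,\mu_n)$. It is represented by $g^*a$ on $X_\eta$, and by a unit Zariski locally on $X$. Hence the divisor of $g^*a$ on $X$ is divisible by every such $n$, and so is zero. As $X$ is normal, $g^*a\in\cO(X)^\times$.

\smallskip
\textit{Step 2: If $x\in|X|$ is closed in its fibre $X_s$, then $f(x)=|\ph|(x)$.} Both points are closed in $Y_s$. If they differ, let $V\subseteq Y$ be the complement of the closure of $f(x)$. Then $U=|\ph|^{-1}(V)$ contains $x$. Step 1 for $U_{\et}\to V_{\et}$ gives a morphism $U\to V$, which is $f|_U$ by uniqueness. This contradicts $f(x)\notin V$.

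\smallskip
\textit{Step 3: The maps $f$ and $\ph$ agree on $X(\Sb)$.} Suppose that $f(x)\neq\ph(x)$ for some $x\in X(\bar s)$. These two points have different images in $|Y_s\otimes_{k(s)}k'|$ for some finite separable extension $k'\subseteq k(\bar s)$ of $k(s)$. Choose an \'etale $S'\to S$ having a point above $s$ with residue field $k'$. Base change to $S'$ preserves all our hypotheses, and Step 1 attaches $f_{S'}$ to the slice $\ph_{S'}$ of $\ph$. This contradicts Step 2 over $S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Recollection~\ref{rec:uh} we may replace $X$ by $X^{\awn}$. Morphisms of $S$-schemes are chivalrous by Chevalley's theorem. Conversely, let $\ph\colon X_{\et}\to Y_{\et}$ be chivalrous over $S$. As observed in \cite{CS}, it is fibrewise pinned. Indeed, if $x$ is closed in $X_s$, then $|\ph|(\overline{\{x\}})\cap Y_s=\{|\ph|(x)\}$ is constructible in the Jacobson scheme $Y_s$, hence closed.

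We claim that any fibrewise pinned $\ph$ is algebraic on points. This is local on $X$, so let $S$, $X$ and $Y$ be affine. The normalization $\nu\colon X^\nu\to X$ is finite and surjective. By Proposition~\ref{prop:spread}, some $g\colon X^\nu\to Y$ agrees on points with $\ph\circ\nu_{\et}$. The schematic image $\Gamma$ of $(\nu,g)\colon X^\nu\to X\times_SY$ is finite over $X$, since $\cO(\Gamma)\subseteq\cO(X^\nu)$. The set $\Gamma(\Sb)$ is the graph of $x\mapsto\ph(x)$. Thus $\Gamma\to X$ is a universal homeomorphism and has a section. The composite $f\colon X\to\Gamma\to Y$ proves the claim.

For $U\to X$ \'etale, $U^{\awn}$ satisfies the same hypotheses as $X$, so the claim applies to it as well. Proposition~\ref{prop:pointstotopoi} gives a unique isomorphism $\ph\cong f_{\et}$ over $S$, and $f$ is unique by Recollection~\ref{rec:dense}(a).
\end{proof}

\end{document}
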